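\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[$\mathbb{Q}$-Gorenstein tangent cones at infinity]{K\"ahler manifolds with nonnegative Ricci curvature and $\mathbb{Q}$-Gorenstein tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of a theorem of G. Liu on complete K\"ahler manifolds with nonnegative Ricci curvature, Euclidean volume growth and quadratic curvature decay: if one tangent cone at infinity is $\mathbb{Q}$-Gorenstein, then so are the others, and the rescaled integrals of the powers of the Ricci form converge. The proof rests on one scalar Poisson equation and Stokes' theorem.
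\end{abstract}
\maketitle

\section{Introduction}

In \cite{L2}, Liu used the integral of the top power of the Ricci form to compare the tangent cones at infinity of a K\"ahler manifold with nonnegative Ricci curvature. He also asked whether the rescaled integral of the scalar curvature has a limit \cite[Conjecture 2]{L2}. The main result of the sequel \cite{L} gives a positive answer in the setting below. The purpose of this note is to prove that result by a more elementary argument.

Let $(M^n,g)$ be a complete noncompact K\"ahler manifold with K\"ahler form $\omega$ and Ricci form $\rho$, and fix $p\in M$. When $Ric\geq 0$, the limit
$$v=\lim_{r\to\infty}r^{-2n}\int_{B(p,r)}\omega^n$$
exists by volume comparison. Euclidean volume growth means $v>0$, and quadratic curvature decay means $|Rm|\leq Cd(p,\cdot)^{-2}$. Under these assumptions a tangent cone $(V,o)$ at infinity is a normal variety \cite{L3}, smooth away from $o$. So $V$ is $\mathbb{Q}$-Gorenstein exactly when some positive power of the canonical bundle has a nowhere vanishing holomorphic section on a punctured neighborhood of $o$. As in \cite{L}, we work with this form of the condition. Normality plays no other role.

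\begin{theorem}[Liu \cite{L}]\label{thm1}
Suppose that $n\geq 2$ and that $M^n$ has nonnegative Ricci curvature, Euclidean volume growth and quadratic curvature decay. If some tangent cone of $M$ at infinity is $\mathbb{Q}$-Gorenstein, then every tangent cone at infinity is $\mathbb{Q}$-Gorenstein, and the limit
$$\lim_{r\to\infty}r^{2k-2n}\int_{B(p,r)}\rho^k\wedge\omega^{n-k}$$
exists and is finite for each $1\leq k\leq n$.
\end{theorem}

The proof shows that the $\mathbb{Q}$-Gorenstein hypothesis is cohomological. This has the following consequence.

\begin{cor}\label{cor1}
In Theorem \ref{thm1}, the $\mathbb{Q}$-Gorenstein hypothesis holds automatically if the cross section of some tangent cone has $b_2=0$. In particular, it holds if $n=2$.
\end{cor}

\begin{remark}
The case $n=2$ was obtained in \cite{L} from Mumford's criterion. Tangent cones need not be unique in Theorem \ref{thm1}, by the examples of Dai--Zhang \cite{DZ}. For relations between $\int\rho^n$ and tangent cones without curvature decay, see Dai--Liu \cite[Section 24]{DL}.
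\end{remark}

In \cite{L}, the $\mathbb{Q}$-Gorenstein condition is shown to be open and closed in the space of tangent cones, using H\"ormander's estimate on covers of the cones and a bound on the degree of a pluricanonical section. Then $\int_M\rho^n$ is compared with the corresponding mass on a cone, modulo a discrete group. That step contracts subvarieties of $M$, solves further $\overline\partial$ equations and applies the Poincar\'e--Lelong formula $n$ times. Both steps draw on estimates from \cite{L2,L3}.

We replace all of this by a single property: \emph{the Ricci form is exact on an annulus}. On a cone, this property is equivalent to the $\mathbb{Q}$-Gorenstein condition. It passes in both directions between $M$ and its tangent cones, because $C^1$-close Hermitian structures have cohomologous Ricci forms. Once $\rho$ is exact on all large annuli, Stokes' theorem gives $\int_M\rho^n=N+a^nv$, where $N$ depends only on $M$ and $a\geq0$ measures the growth of the Ricci potential of the cone. Thus $a$ is the same for all cones, and the limits for $k<n$ equal $a^kv$. No $\overline\partial$ estimate, no divisor and no lemma of \cite{L,L2,L3} is used.

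Two ideas are Liu's: comparing cones through $\int\rho^n$, and the geometric progression in Lemma \ref{lm4} (see \cite[Lemma 2]{L}). For smooth cross sections, Lemma \ref{lm3} is essentially known in Sasaki geometry \cite{FOW,vC}. We prove it directly, in the regularity available here, by the method of Mok--Siu--Yau \cite{MSY} of solving the trace of the equation first. Lemma \ref{lm1} is the Chern--Weil transgression, and Claim \ref{cl2} uses the argument behind Whitehead's formula for the Hopf invariant \cite{W}.

\section{The proofs}

Throughout, $M$ satisfies the dimension, curvature and volume assumptions of Theorem \ref{thm1}. Write $A(s,t)=\{x\in M: s<d(p,x)<t\}$. Our conventions are $\omega=g(J\cdot,\cdot)$, $\rho=Ric(J\cdot,\cdot)$ and $d^cu=-du\circ J$. Then $\mathrm{tr}_\omega dd^cu=\Delta u$ and $\mathrm{tr}_\omega\rho=S/2$, where $S$ is the scalar curvature. If $\Omega$ is a local holomorphic frame of the canonical bundle $K$, then $\rho=dd^c\log|\Omega|$.

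Exterior derivatives are taken in the sense of distributions, and a form is called \emph{exact} if it has a continuous primitive. All forms below lie in $L^q_{loc}$ for every $q<\infty$, together with their exterior derivatives. By mollification, the Leibniz rule holds for such forms, and so does Stokes' theorem when the support is compact.

We first recall the standard compactness theory, which is also the starting point of \cite{L}.

\begin{prop}\label{prop1}
Any sequence $r_i\to\infty$ has a subsequence along which $(M,r_i^{-2}g,p)$ converges to a tangent cone $(V,o)$ with the following properties. Put $V^*=V\setminus\{o\}$ and $r=d(o,\cdot)$.
\begin{enumerate}
\item $V$ is a metric cone over a compact connected space $Y$. The set $V^*$ is a complex manifold $(V^*,J)$, and the distance comes from a K\"ahler metric $g_V$ of class $W^{2,q}_{loc}$ for all $q<\infty$.
\item There are smooth embeddings $\phi_i$ into $M$, defined on open sets exhausting $V^*$, such that $g_i=r_i^{-2}\phi_i^*g\to g_V$ and $J_i=\phi_i^*J_M\to J$ in $C^1_{loc}$, and $d(p,\phi_i)/r_i\to r$ locally uniformly. If $0<s'<s<t<t'$, then $\phi_i(\{s'<r<t'\})\supset A(sr_i,tr_i)$ for large $i$.
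\end{enumerate}
\end{prop}

The cone structure is due to Cheeger--Colding \cite{CC}. The injectivity radius of $M$ grows linearly by \cite{CGT}, so Cheeger--Gromov compactness in harmonic coordinates \cite{A} applies on annuli. The $J_i$ are parallel, so they subconverge with the metrics, and the limit is integrable \cite{NW}. Holomorphic coordinates are harmonic, so $g_V$ keeps its regularity in them. Tangent cones always carry the complex structure obtained in this way.

The usual formulas for K\"ahler cones hold in this regularity. Indeed, $\Delta r^2=4n$ weakly, so $r\in W^{3,q}_{loc}$, and the generator $X=r\nabla r$ of the dilations satisfies $\nabla X=\mathrm{Id}$. Hence $X$ and $\xi=JX$ are commuting real holomorphic vector fields, in particular smooth, and $\xi$ is a Killing field with $\xi r=0$. We identify $Y$ with $\{r=1\}$ and give it the smooth structure of the quotient of $V^*$ by dilations. Then $g_V=dr^2+r^2h$ with $h\in W^{2,q}$, and almost everywhere
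\begin{equation}\label{cone}
Ric_V=Ric_h-(2n-2)h,\qquad\text{so that}\qquad \iota_X\rho_V=\iota_\xi\rho_V=0.
\end{equation}

In the next four lemmas, $V$ is any cone as in Proposition \ref{prop1}, and $\rho_i=\phi_i^*\rho$ is the Ricci form of $(g_i,J_i)$.

\begin{lemma}\label{lm1}
On each open set $U\Subset V^*$ and for large $i$, there are continuous $1$-forms $\epsilon_i$, tending to zero uniformly, such that
$$\rho_i=\rho_V+d\epsilon_i.$$
Moreover, $\rho_V$ is nonnegative and locally bounded, and $\rho_i^k\to\rho_V^k$ weak-$*$ in $L^\infty_{loc}(V^*)$ for $1\leq k\leq n$.
\end{lemma}

\begin{proof}
Let $e$ be a local $C^1$ unit section of the canonical bundle of $V^*$. Take its $(n,0)$-part with respect to $J_i$ and normalize it to a $g_i$-unit form $e_i$. Then $e_i\to e$ in $C^1_{loc}$. Using the Levi-Civita connections, write
$$\nabla^{g_V} e=\sqrt{-1}\,\alpha\otimes e,\qquad \nabla^{g_i}e_i=\sqrt{-1}\,\alpha_i\otimes e_i.$$
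Then $d\alpha=\rho_V$, $d\alpha_i=\rho_i$, and $\alpha_i\to\alpha$ locally uniformly. Multiplying $e$ by $\exp(\sqrt{-1}\theta)$ multiplies $e_i$ by the same factor, and so adds $d\theta$ to both $\alpha$ and $\alpha_i$. Hence $\epsilon_i=\alpha_i-\alpha$ is defined on all of $U$.

By the curvature decay, the $\rho_i$ are uniformly bounded on $U$. So they converge weak-$*$ to $\rho_V$, which is therefore bounded and nonnegative. Finally,
$$\rho_i^k-\rho_V^k=d\Big(\epsilon_i\wedge\sum_{j=0}^{k-1}\rho_i^j\wedge\rho_V^{k-1-j}\Big)$$
is uniformly bounded and tends to zero as a distribution.
\end{proof}

\begin{lemma}\label{lm2}
The group $H_1(Y,\mathbb{Z})$ is finite.
\end{lemma}

\begin{proof}
By \eqref{cone} and Lemma \ref{lm1}, $Ric_h\geq2h$ almost everywhere. Fix $q>2n$ and choose smooth metrics $h_j\to h$ in $W^{2,q}$, hence in $C^1$. Then $Ric_{h_j}\geq(1-\delta_j)h_j$, where $\delta_j\geq0$ and $\|\delta_j\|_{L^q}\to0$. If $\theta$ is an $h_j$-harmonic $1$-form, Bochner's formula and the H\"older and Sobolev inequalities give
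$$\int_Y\big(|\nabla\theta|^2+|\theta|^2\big)\leq\int_Y\delta_j|\theta|^2\leq C\|\delta_j\|_{L^q}\int_Y\big(|\nabla\theta|^2+|\theta|^2\big),$$
with $C$ independent of $j$. For large $j$ this forces $\theta=0$. So $b_1(Y)=0$.
\end{proof}

\begin{lemma}\label{lm3}
The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is $\mathbb{Q}$-Gorenstein.
\item[(ii)] $\rho_V$ is exact on some annulus $\{s<r<t\}$, where $0<s<t$.
\item[(iii)] There are a constant $a\geq0$ and a function $u\in C^1(V^*)$ with
$$\rho_V=dd^cu,\qquad Xu=a/2,\qquad \xi u=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). If $\Omega$ is a nowhere vanishing holomorphic section of $K^m$ near $o$, then $\frac1m d^c\log|\Omega|$ is a continuous primitive of $\rho_V$ on a small annulus.

(ii)$\Rightarrow$(iii). The function $F=r^2S_V/2$ is a bounded nonnegative function on $Y$, invariant under the flow of $\xi$. Define $a\geq0$ so that its mean value is $(n-1)a$, and solve
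$$\Delta_hf=F-(n-1)a,\qquad \int_Yf=0.$$
By elliptic regularity, $f\in W^{2,q}$ for all $q<\infty$, so $f\in C^1$. The solution is unique and the flow of $\xi$ is isometric, so $\xi f=0$. Put
$$u=\frac a2\log r+f,\qquad \sigma=\rho_V-dd^cu.$$
Then $Xu=a/2$, $\xi u=0$ and $\Delta u=S_V/2$. We must show that $\sigma=0$.

The form $d^cu$ is invariant under dilations and $d^cu(X)=-\xi u=0$. So $\iota_Xdd^cu=0$ by Cartan's formula. Thus $\sigma$ is a closed, dilation invariant, trace-free real $(1,1)$-form with $\iota_X\sigma=0$. For a trace-free real $(1,1)$-form one has the pointwise identity
$$\tau\wedge\sigma\wedge\omega_V^{n-2}=-(n-2)!\,\langle\tau,\sigma\rangle\,d\mathrm{vol}\qquad\text{for every real $2$-form }\tau.$$
By (ii), $\sigma=d\gamma$ on $\{s<r<t\}$. Let $\psi\in C_c^\infty(s,t)$ be nonnegative, and take $\tau=d(\psi(r)\gamma)$. The left side integrates to zero by Stokes' theorem. Hence
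$$0=\int\psi'(r)\langle dr\wedge\gamma,\sigma\rangle+\int\psi(r)|\sigma|^2=\int\psi(r)|\sigma|^2,$$
because $\langle dr\wedge\gamma,\sigma\rangle=r^{-1}\langle\gamma,\iota_X\sigma\rangle=0$. So $\sigma$ vanishes on the annulus, and by dilation on all of $V^*$.

(iii)$\Rightarrow$(i). For a local holomorphic frame $\Omega$ of $K$, the function $\log|\Omega|-u$ is pluriharmonic, hence locally the real part of a holomorphic function $G$. The holomorphic frame $\exp(-G)\Omega$ has norm $\exp(u)$. Two holomorphic frames with this norm differ by a locally constant factor in $U(1)$. Their monodromy $\pi_1(V^*)\to U(1)$ factors through $H_1(Y,\mathbb{Z})$, which has finite order $m$ by Lemma \ref{lm2}. Therefore the $m$-th power of one such frame continues to a nowhere vanishing holomorphic section of $K^m$ on $V^*$.
\end{proof}

We orient $Y$ as the boundary of $B(o,1)$. If a locally bounded $(2n-1)$-form $\Theta$ is homogeneous of degree $\ell$ under dilations, then it has a well-defined restriction to $Y$. For $\psi'\in C_c^\infty(0,\infty)$, Fubini's theorem gives
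\begin{equation}\label{fubini}
\int_{V^*}\psi'(r)\,dr\wedge\Theta=\int_0^\infty\psi'(s)s^\ell\,ds\cdot\int_Y\Theta.
\end{equation}
Suppose that $\ell>0$ and that $d\Theta$ is locally bounded. Applying Stokes' theorem to $\psi(r)\Theta$ and letting $\psi$ approximate the indicator function of $(0,1)$, we get $\int_{B(o,1)}d\Theta=\int_Y\Theta$.

\begin{lemma}\label{lm4}
Let $u$ and $a$ be as in Lemma \ref{lm3}(iii), and put
$$I_k=\int_{B(o,1)}\rho_V^k\wedge\omega_V^{n-k}\quad(0\leq k<n),\qquad I_n=\int_Yd^cu\wedge\rho_V^{n-1}.$$
Then $I_k=a^kI_0$ for $0\leq k\leq n$.
\end{lemma}

\begin{proof}
Let $\lambda=\frac12\iota_X\omega_V$, so that $d\lambda=\omega_V$. For $0\leq k<n$, put $T=\rho_V^k\wedge\omega_V^{n-1-k}$. The forms $\lambda\wedge T$ and $d^cu\wedge T$ are homogeneous of degrees $2(n-k)$ and $2(n-k-1)$. By the preceding paragraph and the definition of $I_n$,
$$I_k=\int_Y\lambda\wedge T,\qquad I_{k+1}=\int_Yd^cu\wedge T.$$
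On $Y$ we have $\lambda(\xi)=1/2$ and $d^cu(\xi)=a/2$. Also $\iota_\xi T=0$ on $Y$, by \eqref{cone} and $\iota_\xi\omega_V=-r\,dr$. So $(d^cu-a\lambda)\wedge T$ is a top degree form on $Y$ annihilated by the nowhere vanishing field $\xi$. It therefore vanishes, and $I_{k+1}=aI_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We begin by passing exactness from one scale to the next.

\begin{claim}\label{cl1}
For all large $t$, the form $\rho$ is exact on $A(t,2t)$. Every tangent cone is $\mathbb{Q}$-Gorenstein.
\end{claim}

\begin{proof}
Let $V$ and $r_i$ be as in Proposition \ref{prop1}. We make two observations.
\begin{enumerate}
\item[(a)] If $\rho$ is exact on $A(r_i,2r_i)$ for all large $i$, then $V$ is $\mathbb{Q}$-Gorenstein. Indeed, $\rho_V=\rho_i-d\epsilon_i$ is exact on $\{5/4<r<7/4\}$, and Lemma \ref{lm3} applies.
\item[(b)] If $V$ is $\mathbb{Q}$-Gorenstein, then $\rho$ is exact on $A(r_i,4r_i)$ for all large $i$. Indeed, $\rho_i=d(d^cu+\epsilon_i)$ on $\{1/2<r<5\}$, by Lemmas \ref{lm1} and \ref{lm3}.
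\end{enumerate}
It follows that there is $t_0$ such that, for $t\geq t_0$, exactness on $A(t,2t)$ implies exactness on $A(t,4t)$. Otherwise there would be counterexamples $r_i\to\infty$, and a tangent cone along a subsequence would contradict (a) and (b).

By the hypothesis of the theorem and (b), $\rho$ is exact on $A(t_1,2t_1)$ for some $t_1\geq t_0$. Since $A(t,4t)\supset A(t',2t')$ for $t\leq t'\leq2t$, induction gives exactness on $A(t,2t)$ for every $t\geq t_1$. The second assertion now follows from (a).
\end{proof}

For $t\geq t_1$, choose a primitive $\beta$ of $\rho$ on $A(t,2t)$. Choose also $\chi\in C_c^1(B(p,2t))$ equal to $1$ near $\{d(p,\cdot)\leq t\}$, and set
\begin{equation}\label{N}
N=\int_M\chi\rho^n+\int_Md\chi\wedge\beta\wedge\rho^{n-1}.
\end{equation}

\begin{claim}\label{cl2}
$N$ does not depend on $\chi$, $\beta$ or $t$.
\end{claim}

\begin{proof}
Replacing $\chi$ by $\tilde\chi$ changes $N$ by
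$$\int d\big((\tilde\chi-\chi)\beta\wedge\rho^{n-1}\big)=0.$$
Let $\tilde\beta$ be another primitive, defined near the support of $d\chi$. Since $\tilde\beta-\beta$ is closed and $n\geq2$, replacing $\beta$ by $\tilde\beta$ changes $N$ by
$$\int d\chi\wedge(\tilde\beta-\beta)\wedge\rho^{n-1}=\int d\big(d\chi\wedge(\tilde\beta-\beta)\wedge\beta\wedge\rho^{n-2}\big)=0.$$
Finally, the same $\chi$ is admissible for all nearby values of $t$. So $N$ is locally constant in $t$, hence constant.
\end{proof}

Now let $V$ and $r_i$ be as in Proposition \ref{prop1}. By Claim \ref{cl1}, Lemma \ref{lm3} provides $u$ and $a$.

First let $0\leq k<n$. By the curvature decay and Bishop's inequality,
$$0\leq r_i^{2k-2n}\int_{B(p,\delta r_i)}\rho^k\wedge\omega^{n-k}\leq Cr_i^{2k-2n}\int_{B(p,\delta r_i)}d(p,\cdot)^{-2k}\leq C'\delta^{2n-2k}$$
for every $\delta>0$. The corresponding integral over $B(o,\delta)$ equals $\delta^{2n-2k}I_k$. On $A(\delta r_i,r_i)$ we pull back by $\phi_i$. The indicator function of this set converges in $L^1$ to that of $\{\delta<r<1\}$, the rescaled K\"ahler forms converge uniformly, and $\rho_i^k$ converges weak-$*$ by Lemma \ref{lm1}. Letting $i\to\infty$ and then $\delta\to0$, we see that the rescaled integral over $B(p,r_i)$ tends to $I_k$. The case $k=0$ shows that $I_0=v$. So, by Lemma \ref{lm4},
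\begin{equation}\label{lower}
\lim_{i\to\infty}r_i^{2k-2n}\int_{B(p,r_i)}\rho^k\wedge\omega^{n-k}=a^kv\qquad(0\leq k<n).
\end{equation}

Next let $k=n$. Fix a smooth $\psi:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,4/3]$ and to $0$ on $[5/3,\infty)$. Put $\chi_i=\psi(r\circ\phi_i^{-1})$ on $A(r_i,2r_i)$, extended by $1$ inside and by $0$ outside. For large $i$ we may use \eqref{N} with $t=r_i$, $\chi=\chi_i$ and $\phi_i^*\beta=d^cu+\epsilon_i$. This gives
$$\int_M\chi_i\rho^n=N-\int_{V^*}\psi'(r)\,dr\wedge(d^cu+\epsilon_i)\wedge\rho_i^{n-1}.$$
Since $\rho^n\geq0$, the left side tends to $\int_M\rho^n$. By Lemma \ref{lm1} and \eqref{fubini} with $\ell=0$, the right side tends to $N+I_n$. Hence
\begin{equation}\label{top}
\int_M\rho^n=N+a^nv<\infty,
\end{equation}
which proves the case $k=n$.

Since $v>0$, $a\geq0$ and $N$ depends only on $M$, equation \eqref{top} shows that $a$ is the same for every tangent cone. Thus every sequence $r_i\to\infty$ has a subsequence satisfying \eqref{lower} with this one value of $a$. So for $k<n$ the limit in the theorem exists and equals $a^kv$.
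\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that $b_2(Y)=0$. The annulus $\{1<r<2\}$ is homotopy equivalent to $Y$, so the smooth closed forms $\rho_i$ are exact on it. By Lemmas \ref{lm1} and \ref{lm3}, $V$ is $\mathbb{Q}$-Gorenstein. If $n=2$, then $Y$ is a closed oriented $3$-manifold, and $b_2(Y)=b_1(Y)=0$ by Lemma \ref{lm2}.
\end{proof}

\begin{remark}
The constant $N$ in \eqref{top} can be nonzero even when the cone is Gorenstein. Following Calabi's ansatz, take $\omega=\sqrt{-1}\partial\overline\partial\,\Phi(\log|z|^2)$ on $\mathbb{C}^n\setminus\{0\}$, with $\Phi'(s)=(1+e^s)^{1/n}$. Near $z=0$ the potential is $\log|z|^2+G(|z|^2)$, with $G$ smooth and $G'(0)>0$. So $\omega$ extends to a K\"ahler metric on the blow-up of the origin. At infinity it is asymptotic, with all derivatives, to the cone metric $n\sqrt{-1}\partial\overline\partial|z|^{2/n}$ on $\mathbb{C}^n$. Its determinant is $|z|^{2-2n}/n$, so
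$$\rho=(n-1)\sqrt{-1}\partial\overline\partial\log|z|^2$$
is nonnegative and of rank $n-1$. Here $a>0$ and $\int_M\rho^n=0$, so $N<0$.

This example also shows that \cite[Corollary 2]{L}, which deduces Ricci flatness from $\mathrm{rank}(Ric)\leq n-1$ and a Gorenstein tangent cone, needs an additional hypothesis. Theorem \ref{thm1} does not depend on that corollary.
\end{remark}

\end{document}
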